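\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Nf}{\mathcal N}
\newcommand{\Bad}{\mathcal B}

\title{A necessary and sufficient condition for the\\
central limit theorem in $f$-divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when normalized sums of independent, identically
distributed random vectors converge to the Gaussian law in
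$f$-divergence. The only requirement on the divergence is that its
finiteness be preserved by products, a property that can be tested on
two binary observations. Convergence is then equivalent to three
conditions: eventual finiteness, strict quadratic bounds on the
cumulant generating function, and a Lindeberg condition weighted by
the generator. The theorems of Prokhorov, of Barron, and of Bobkov,
Chistyakov and G\"otze are special cases. The criterion also settles
the problem for reverse relative entropy, Jeffreys' divergence and
Neyman's $\chi^2$, and for power divergences of every real order. At
negative orders a parity effect appears: the divergence can tend to
zero along the even integers while being infinite at every odd
integer. Within the same class, we identify the generators for which
finiteness alone implies convergence.
\end{abstract}

\medskip
\noindent\textbf{Keywords:} central limit theorem, $f$-divergence,
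R\'enyi divergence, Lindeberg condition, large deviations.

\smallskip
\noindent\textbf{MSC Classification:} 60F05, 60F10, 94A17.

\section{Introduction}
\label{sec:introduction}

Let $X,X_1,X_2,\ldots$ be iid random vectors in $\R^d$ that are
\emph{standardized}, that is, centered with identity covariance, and
put
\[
 S_n=\frac{X_1+\cdots+X_n}{\sqrt n},
 \qquad
 P_n=\Law(S_n).
\]
Let $Z$ be a standard Gaussian vector, with law $\gamma$ and density
$\varphi$. We ask for which laws of $X$
\begin{equation}
 D_f(P_n\|\gamma)\longrightarrow0,
 \qquad n\to\infty.
 \label{eq:clt}
\end{equation}

A \emph{generator} is a convex function $f:(0,\infty)\to[0,\infty)$
with $f(1)=0$ that is not identically zero. We put
$f(0)=\lim_{t\downarrow0}f(t)$ and
$f^\infty=\lim_{t\to\infty}f(t)/t$. If $P=LQ+P^{\mathrm s}$ is the
Lebesgue decomposition of $P$ with respect to $Q$, then
\[
 D_f(P\|Q)=\int f(L)\dd Q+f^\infty\|P^{\mathrm s}\|,
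\]
where $\|P^{\mathrm s}\|$ is the singular mass and $0\cdot\infty=0$
\cite{AliSilvey1966,Csiszar1967}. Nonnegativity of $f$ is only a
normalization, since adding a multiple of $t-1$ does not affect $D_f$.

The answer to \eqref{eq:clt} is known in three principal cases. Total
variation tends to zero as soon as some $P_n$ is not singular
\cite{Prokhorov1952}. Relative entropy tends to zero as soon as it is
finite for some $n$ \cite{Barron1986}. For power divergences of order
greater than one, finiteness must be supplemented by a strict
subgaussian bound \cite{BCG2019}. All of these divergences have
$f(0)<\infty$, so they hardly register regions where the density of
$S_n$ is much smaller than $\varphi$. To our knowledge, the problem
has remained open for divergences that do register such regions,
including reverse relative entropy, and for general rates of growth
of $f$ at infinity.

We call $f$ \emph{product stable} if
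\begin{equation}
 D_f(\mu_1\|\nu_1)<\infty,\quad D_f(\mu_2\|\nu_2)<\infty
 \quad\Longrightarrow\quad
 D_f(\mu_1\otimes\mu_2\|\nu_1\otimes\nu_2)<\infty.
 \label{eq:stable}
\end{equation}
Every divergence named so far has this property. Our main result gives
a necessary and sufficient condition for \eqref{eq:clt} for every
product-stable generator, in every dimension. It assumes neither
smoothness nor regular variation of $f$. Generators violating
\eqref{eq:stable} are not covered, and
Proposition~\ref{prop:unstable} shows that the criterion can fail for
them.

The proof treats large and small values of the likelihood ratio
separately. Product stability disposes of the extreme range, and
density estimates for sums handle the rest. Section~\ref{sec:related}
compares the result with the literature, and
Section~\ref{sec:strategy} describes the method.

\section{A convergence criterion}
\label{sec:main}

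For $u\ge0$, define
\begin{equation}
 g_+(u)=1+e^{-u}f(e^u),
 \qquad
 g_-(u)=1+f(e^{-u}).
 \label{eq:profiles}
\end{equation}
By convexity these functions are continuous and nondecreasing, with
$g_\pm(0)=1$. We extend them to $u=\infty$ by their limits.

\begin{proposition}[Product stability]
\label{prop:stable}
The following properties of a generator are equivalent.
\begin{enumerate}
 \item[\textnormal{(i)}] It is product stable.
 \item[\textnormal{(ii)}] For some $C<\infty$ and all laws
 $\mu_1,\mu_2,\nu_1,\nu_2$ on $\{0,1\}$,
 \[
  D_f(\mu_1\otimes\mu_2\|\nu_1\otimes\nu_2)
  \le C\,[1+D_f(\mu_1\|\nu_1)]\,[1+D_f(\mu_2\|\nu_2)].
 \]
 \item[\textnormal{(iii)}] For some $C_f<\infty$ and both signs,
 \begin{equation}
  g_\pm(u+v)\le C_f\,g_\pm(u)g_\pm(v),\qquad u,v\ge0.
  \label{eq:submult}
 \end{equation}
\end{enumerate}
\end{proposition}

Under \eqref{eq:submult} the functions $\log(C_fg_\pm)$ are
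subadditive. Hence the \emph{indices}
$a_\pm=\lim_{u\to\infty}u^{-1}\log g_\pm(u)$ exist in $[0,\infty)$, and
\begin{equation}
 C_f^{-1}e^{a_\pm u}\le g_\pm(u)\le C_be^{bu},
 \qquad u\ge0,\quad b>a_\pm.
 \label{eq:indices}
\end{equation}
Write
\[
 \psi(t)=\log\E e^{\langle t,X\rangle}\in[0,\infty],
 \qquad
 \Nf=\{n\ge1:D_f(P_n\|\gamma)<f(0)+f^\infty\}.
\]
The set $\Nf$ consists of those $n$ for which the divergence is finite
and $P_n$ is not singular. It is closed under addition
(Lemma~\ref{lem:semigroup}).

\begin{theorem}[Central limit theorem in $f$-divergence]
\label{thm:main}
Let $f$ be product stable and let $X$ be standardized. Then
\eqref{eq:clt} holds if and only if the following three conditions
are satisfied.
\begin{enumerate}
 \item[\textnormal{(A)}] The set $\Nf$ is nonempty and its greatest
 common divisor is $1$.
 \item[\textnormal{(B)}] For every $t\ne0$,
 \begin{equation}
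  \frac{a_-}{1+a_-}\,\frac{|t|^2}2<\psi(t)<
  \frac{1+a_+}{a_+}\,\frac{|t|^2}2,
  \label{eq:cumulant}
 \end{equation}
 where the upper bound is omitted when $a_+=0$.
 \item[\textnormal{(C)}] As $\lambda\to\infty$,
 \begin{equation}
  \lambda\,\E\bigl[g_+(|X|^2/\lambda);\,|X|^2>\lambda\bigr]
  \longrightarrow0.
  \label{eq:lindeberg}
 \end{equation}
\end{enumerate}
Condition \textnormal{(A)} may be weakened to $\Nf\ne\varnothing$ if
$g_+$ and $g_-$ are doubling, meaning that $g_\pm(2u)\le Cg_\pm(u)$.
\end{theorem}

Condition (B) concerns deviations produced by all the summands
together, and (C) concerns those produced by one summand. Doubling
implies product stability with $a_\pm=0$, and in that case (B) holds
automatically.

\subsection{Power divergences}

For $\alpha\notin\{0,1\}$ let
$f_\alpha(t)=(t^\alpha-1-\alpha(t-1))/(\alpha(\alpha-1))$, and define
$f_0$ and $f_1$ by continuity in $\alpha$. The values
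$\alpha=2,1,0,-1$ correspond to Pearson's $\chi^2$, relative entropy,
reverse relative entropy, and Neyman's $\chi^2$. For $\alpha<0$,
\eqref{eq:clt} says that the R\'enyi divergence of order $1-\alpha$ of
$\gamma$ from $P_n$ tends to zero.

\begin{corollary}[All real orders]
\label{cor:power}
For $f=f_\alpha$, \eqref{eq:clt} is equivalent to the following.
\begin{enumerate}
 \item[\textnormal{(i)}] If $0<\alpha<1$: some $P_n$ is not singular.
 \item[\textnormal{(ii)}] If $\alpha\in\{0,1\}$: the divergence is
 finite for some $n$.
 \item[\textnormal{(iii)}] If $\alpha>1$: the divergence is finite for
 some $n$, and $\psi(t)<\frac{\alpha}{\alpha-1}|t|^2/2$ for all
 $t\ne0$.
 \item[\textnormal{(iv)}] If $\alpha<0$: the divergence is finite for
 two coprime values of $n$, and
 $\psi(t)>\frac{\alpha}{\alpha-1}|t|^2/2$ for all $t\ne0$.
\end{enumerate}
\end{corollary}

The cases with $\alpha>0$ are the three known theorems. In (iv), one
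value of $n$ is not enough; see Proposition~\ref{prop:parity}.

\subsection{When finiteness suffices}

The next statement describes how far Barron's theorem extends without
additional hypotheses on $X$.

\begin{corollary}
\label{cor:barron}
Fix $d$ and a product-stable generator $f$. Condition \textnormal{(A)}
implies \eqref{eq:clt} for every standardized $X$ if and only if
$a_+=a_-=0$ and, for some $C<\infty$,
\begin{equation}
 \frac{g_+(v)}v\le C\left(1+\frac{g_+(u)}u\right),
 \qquad 1\le v\le u.
 \label{eq:star}
\end{equation}
\end{corollary}

This includes Jeffreys' divergence. More generally, it applies
whenever each of $g_\pm(u)$ has order $(1+u)^p$ with $p\ge0$, or
$\exp(u^q)$ with $0<q<1$.

\section{Related work}
\label{sec:related}

Prokhorov \cite{Prokhorov1952} characterized convergence in total
variation; see \cite{BallyCaramellino2016} for the theorem in $\R^d$.
Barron \cite{Barron1986}, following Linnik \cite{Linnik1959}, proved
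the entropic central limit theorem by means of Fisher information.
Monotonicity and rates for relative entropy were obtained in
\cite{ABBN2004} and \cite{BCG2013}. We use Prokhorov's theorem as an
input, and we do not address rates.

The closest earlier result is that of Bobkov, Chistyakov and G\"otze
\cite{BCG2019}, which is Corollary~\ref{cor:power}(iii). Our proof that
the upper bound in \eqref{eq:cumulant} is necessary is their H\"older
argument. Like them, we use exponential tilting for the converse.
Bobkov and G\"otze \cite{BobkovGoetzeInfinite} treat R\'enyi
divergence of infinite order, which lies outside our setting, and
survey the subject in \cite{BobkovGoetzeSurvey}. Bobkov
\cite{Bobkov2019} studies convergence of densities in Orlicz norms.
Those norms measure the difference of two densities, whereas $D_f$
depends on their ratio.

Submultiplicative functions are classical in the study of generalized
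moments of sums, notably in the work of Kruglov \cite{Kruglov1973}.
That theory does not apply directly here, because
$x\mapsto g_+(|x|^2)$ need not be submultiplicative. We use instead a
truncation whose level depends on the size of the deviation, as in the
inequalities of Fuk and Nagaev \cite{FukNagaev1971}.

Kontorovich \cite{Kontorovich2026} characterizes the $f$-divergences
that satisfy a homogenization inequality. Two devices from that paper
are used below: the splitting \eqref{eq:split} in terms of the
transforms \eqref{eq:profiles}, and the testing of a product
inequality on two binary observations. Exact tensorization formulas,
a different requirement from \eqref{eq:stable}, are classified in
\cite{CruzCalmonYu2026}.

\section{Outline of the proof}
\label{sec:strategy}

\subsection{Two tails}

The divergence equals $\E g_+(U_n)+\E g_-(V_n)-2$, where $U_n$ is the
positive part of the log-likelihood ratio under $P_n$, and $V_n$ is
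its negative part under $\gamma$. Both tend to zero in probability, so
the issue is uniform integrability. Necessity follows by testing
against exponential functions and against the event that exactly one
summand is large (Section~\ref{sec:necessity}).

\subsection{Large likelihood ratios}

We group the summands into $k$ blocks of bounded length, each with
finite divergence. Data processing and \eqref{eq:submult} give a bound
that loses a factor $C^k$. This loss is affordable on the event that a
fixed proportion of the blocks is extreme. On the complementary event,
the sum has a bounded density, even after tilting. If $a_+>0$, a
Chernoff bound for the density finishes the argument. If $a_+=0$, we
remove the largest blocks, control them by (C), and show that the
remainder is subgaussian. This occupies Section~\ref{sec:large}.

\subsection{Small likelihood ratios}

On a ball of radius $K\sqrt n$ we bound the density of $S_n$ from
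below, using Prokhorov's theorem and Cram\'er's theorem. Outside this
ball we again use data processing. We restrict it to Gaussian
configurations in which the blocks share the displacement nearly
equally. Half of the blocks are then far from the origin, which pays
for the factor $C^k$; see Section~\ref{sec:small}.

\section{Log-likelihood reduction}
\label{sec:reduction}

\subsection{Splitting the divergence}

For $P=LQ+P^{\mathrm s}$, set $L=\infty$ on a $Q$-null set carrying
$P^{\mathrm s}$. Let $U$ be $\log^+L$ under $P$, and let $V$ be
$\log^+(1/L)$ under $Q$. The functions
\[
 F_+(t)=f(\max\{t,1\}),\qquad F_-(t)=f(\min\{t,1\})
\]
are convex, respectively nondecreasing and nonincreasing, and sum to
$f$. From the definitions,
\begin{equation}
 D_{F_+}(P\|Q)=\E g_+(U)-1,\qquad
 D_{F_-}(P\|Q)=\E g_-(V)-1,
 \label{eq:split}
\end{equation}
and $D_f=D_{F_+}+D_{F_-}$. None of these divergences increases when
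the same measurable map is applied to $P$ and $Q$; this is the
data-processing inequality \cite{Csiszar1967}.

For the pair $(P_n,\gamma)$ we write $L_n$, $U_n=\log^+L_n(S_n)$ and
$V_n=\log^+(1/L_n(Z))$. The density of the absolutely continuous part
of $P_n$ is $p_n=L_n\varphi$. Inequalities between densities are meant
almost everywhere. Constants denoted by $C$ do not depend on $n$ and
may change from line to line.

\subsection{Products}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
For a product pair, $U$ and $V$ are at most the sums of the
corresponding independent variables for the factors. Thus (iii) and
\eqref{eq:split} give the inequality in (ii) on arbitrary spaces, with
$C=2C_f$. This proves both (i) and (ii).

Suppose that \eqref{eq:submult} fails for $g_+$. For $u\ge0$, define
laws on $\{0,1\}$ by
\[
 \mu^u\{1\}=\frac1{2g_+(u)},\qquad \nu^u\{1\}=e^{-u}\mu^u\{1\}.
\]
The likelihood ratio at $0$ lies in $[1/2,1]$, so
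$D_f(\mu^u\|\nu^u)\le1/2+f(1/2)$. The point $(1,1)$ alone gives
\[
 D_f(\mu^u\otimes\mu^v\|\nu^u\otimes\nu^v)
 \ge\frac{g_+(u+v)-1}{4g_+(u)g_+(v)}.
\]
The right side is unbounded, so (ii) fails. Choose $(u_j,v_j)$ making
it at least $4^j$. Place the pairs $(\mu^{u_j},\nu^{u_j})$, $j\ge1$, on
disjoint copies of $\{0,1\}$ with weights $2^{-j}$, and do the same
with $v_j$. The two resulting pairs have finite divergence, while
their product does not. Hence (i) fails. For $g_-$, exchange the roles
of $\mu$ and $\nu$.
\end{proof}

From now on $f$ is product stable, except in
Proposition~\ref{prop:unstable}.

\begin{lemma}
\label{lem:semigroup}
One has $n\in\Nf$ if and only if $D_f(P_n\|\gamma)<\infty$ and $P_n$
is not singular. The set $\Nf$ is closed under addition, so
\textnormal{(A)} holds if and only if $\Nf$ contains all large
integers. If $\Nf\ne\varnothing$, then $\TV(P_n,\gamma)\to0$, and
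$U_n,V_n\to0$ in probability.
\end{lemma}

\begin{proof}
A singular pair has divergence $f(0)+f^\infty$. This proves the first
claim when that sum is infinite. When it is finite,
$f(t)-tf^\infty$ is convex, nonincreasing and nonconstant, so
$f(t)<f(0)+tf^\infty$ for all $t>0$. Integration gives the claim in
this case too.

The map $(x,y)\mapsto(\sqrt m\,x+\sqrt n\,y)/\sqrt{m+n}$ sends
$P_m\otimes P_n$ to $P_{m+n}$ and $\gamma\otimes\gamma$ to $\gamma$.
Closure under addition follows from \eqref{eq:stable} and data
processing, since convolution preserves nonsingularity.

Prokhorov's theorem \cite{Prokhorov1952,BallyCaramellino2016} states
that $\TV(P_n,\gamma)\to0$ whenever some $P_n$ is not singular.
Finally, for $u>0$, both $\Pp(U_n>u)$ and $\Pp(V_n>u)$ are at most
$\TV(P_n,\gamma)/(1-e^{-u})$.
\end{proof}

Sufficiency rests on the next two propositions, which are proved in
Sections~\ref{sec:large} and~\ref{sec:small}.

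\begin{proposition}[Large ratios]
\label{prop:large}
Assume \textnormal{(A)}, \textnormal{(C)} and, if $a_+>0$, the upper
bound in \eqref{eq:cumulant}. Then $\E g_+(U_n)\to1$.
\end{proposition}

\begin{proposition}[Small ratios]
\label{prop:small}
Assume \textnormal{(A)} and the lower bound in \eqref{eq:cumulant}.
Then $\E g_-(V_n)\to1$.
\end{proposition}

\section{Necessary conditions}
\label{sec:necessity}

\begin{lemma}[From likelihood ratios to moments]
\label{lem:moment}
There are $c>0$ and $C<\infty$, depending only on $f$ and $d$, such
that for every $n$ and every event $G$,
\begin{equation}
 \E[g_+(c|S_n|^2);G]\le\E[g_+(U_n);G]+C\,\Pp(G)^{1/2}.
 \label{eq:moment}
\end{equation}
If $\Nf\ne\varnothing$, then $\E g_+(c'|X|^2)<\infty$ for some $c'>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:indices}, we can choose $c$ so that
$\int g_+(c|x|^2)^2e^{c|x|^2}\dd\gamma<\infty$. The event
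$\{U_n\ge c|S_n|^2\}$ accounts for the first term in
\eqref{eq:moment}. On the set where $\log^+L_n(x)<c|x|^2$, the measure
$P_n$ is dominated by $e^{c|x|^2}\gamma$, and Cauchy--Schwarz gives
the second term.

For $m\in\Nf$ it follows that $\E g_+(c|S_m|^2)<\infty$. Choose $\rho$
with $\Pp(|X_2+\cdots+X_m|\le\rho)>0$. This event is independent of
$X_1$, and on it $|X_1|\ge2\rho$ implies $|S_m|^2\ge|X_1|^2/(4m)$.
Take $c'=c/(4m)$.
\end{proof}

\begin{proposition}
\label{prop:necessity}
The convergence \eqref{eq:clt} implies \textnormal{(A)},
\textnormal{(B)} and \textnormal{(C)}.
\end{proposition}

\begin{proof}
Condition (A) holds because $f(0)+f^\infty>0$. By \eqref{eq:split},
$g_+(U_n)$ and $g_-(V_n)$ tend to $1$ in $L^1$. In particular, their
integrals over events of vanishing probability tend to zero.

To prove (C), put $\lambda=n\max\{16d,4/c\}$ and
\[
 G_i=\Bigl\{|X_i|^2>\lambda,\quad \max_{l\ne i}|X_l|^2\le\lambda,\quad
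 \Bigl|\sum_{l\ne i}X_l\Bigr|^2\le4dn\Bigr\},
\]
where $i$ and $l$ range over $\{1,\ldots,n\}$. These events are
disjoint, and their union $G$ has probability at most
$n\Pp(|X|^2>\lambda)\to0$. The last two requirements are independent
of $X_i$ and hold together with probability at least $1/2$, by
Chebyshev's inequality. On $G_i$ we have
$c|S_n|^2\ge c|X_i|^2/(4n)\ge|X_i|^2/\lambda$. Therefore
\eqref{eq:moment} yields
\[
 \frac n2\,\E\bigl[g_+(|X|^2/\lambda);|X|^2>\lambda\bigr]
 \le\E[g_+(c|S_n|^2);G]\longrightarrow0.
\]
The expectation on the left is nonincreasing in $\lambda$, so
\eqref{eq:lindeberg} follows.

Suppose that $a=a_+>0$, and let $\beta=(1+a)/a$ be the exponent
conjugate to $1+a$. Here $f^\infty=\infty$, so $P_n\ll\gamma$ for
large $n$. By \eqref{eq:indices},
\[
 \int|L_n-1|^{1+a}\dd\gamma
 \le\int|L_n-1|\dd\gamma+C_f\,\E[g_+(U_n);U_n>\log2]
 \longrightarrow0.
\]
For $t\ne0$, H\"older's inequality gives
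\[
 e^{n\psi(t)}
 \le e^{n|t|^2/2}+\|L_n-1\|_{L^{1+a}(\gamma)}\,e^{n\beta|t|^2/2}
 =o\bigl(e^{n\beta|t|^2/2}\bigr).
\]
Hence $\psi(t)<\beta|t|^2/2$.

The lower bound in \eqref{eq:cumulant} is Jensen's inequality when
$a_-=0$. Suppose that $a=a_->0$, and put $\tau=a/(1+a)$. Fix $t\ne0$,
let $h(x)=e^{\sqrt n\langle t,x\rangle}$, and let $B_n$ be the
translate of the unit ball $B$ by $\tau\sqrt n\,t$. By H\"older's
inequality,
\[
 \gamma(B)\,e^{n\tau^2|t|^2/2}
 =\int_{B_n}h^\tau\dd\gamma
 \le\Bigl(\int hL_n\dd\gamma\Bigr)^{\tau}
    \Bigl(\int_{B_n}L_n^{-a}\dd\gamma\Bigr)^{1-\tau}.
\]
The first factor is at most $e^{n\tau\psi(t)}$. The second tends to
zero, since $L_n(Z)^{-a}\le C_fg_-(V_n)$ and $\gamma(B_n)\to0$. Thus
$\psi(t)>\tau|t|^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Proposition~\ref{prop:necessity}. Sufficiency follows
from \eqref{eq:split} and Propositions~\ref{prop:large}
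and~\ref{prop:small}. The last assertion is
Lemma~\ref{lem:one-doubling}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:power}
and~\ref{cor:barron}]
First note that \eqref{eq:star} and $\Nf\ne\varnothing$ imply (C).
Indeed, with $c'$ as in Lemma~\ref{lem:moment} and
$|X|^2>\lambda\ge1/c'$,
\[
 \lambda g_+(|X|^2/\lambda)
 \le C\bigl(|X|^2+g_+(c'|X|^2)/c'\bigr),
\]
and dominated convergence applies. This proves sufficiency in
Corollary~\ref{cor:barron}.

For $f_\alpha$, the function $g_+(u)$ has order $1$, $1+u$ or
$e^{(\alpha-1)u}$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$.
The function $g_-(u)$ has order $1$, $1+u$ or $e^{-\alpha u}$ according
as $\alpha>0$, $\alpha=0$ or $\alpha<0$. So \eqref{eq:submult} and
\eqref{eq:star} hold, and Corollary~\ref{cor:power} follows from the
theorem, together with Lemma~\ref{lem:one-power} when $\alpha>1$.

For necessity in Corollary~\ref{cor:barron} we may take $d=1$, since
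appending independent Gaussian coordinates leaves the divergence
unchanged. Consider densities $(1-\varepsilon)q+\varepsilon\varphi$,
with $q$ bounded, compactly supported and standardized. For these,
$L_1$ is bounded away from $0$ and $\infty$, so $1\in\Nf$. If $a_+>0$,
take $\varepsilon=1/2$ and let $q$ give mass $M^{-3}$ to $[M,\infty)$.
For large $M$, the upper bound in \eqref{eq:cumulant} fails at $t=1$.
If $a_->0$, take $q$ uniform and $\varepsilon=e^{-t^2/2}$. Then
$\psi(t)\le\sqrt3\,t+1$, which violates the lower bound for large $t$.

Finally, suppose that $a_\pm=0$ and that \eqref{eq:star} fails. Choose
$1\le v_j\le u_j$, $j\ge1$, with
\[
 g_+(v_j)/v_j\ge4^j\bigl(1+g_+(u_j)/u_j\bigr).
\]
Then $\lambda_j=u_j/v_j\ge4^j$. Let $\xi$ be symmetric, with total
weight $2^{-j-1}/(u_j+g_+(u_j))$ on $\pm\sqrt{u_j}$ and the remaining
weight at zero. Then $\E\xi^2\le1/2$ and $\E g_+(\xi^2)\le2$. Put
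$X=\xi+\sigma Z$, with $Z$ independent of $\xi$ and
$\sigma^2=1-\E\xi^2$. The density of $X$ is bounded and is at least a
multiple of $e^{-x^2}$. Hence $U_1\le C+\xi^2+Z^2$ and $V_1\le C+Z^2$,
and $1\in\Nf$ by \eqref{eq:submult} and \eqref{eq:indices}. The events
on which $\xi^2=u_j$ and $\xi Z>0$ show that the expression in
\eqref{eq:lindeberg} is at least $2^{j-2}$ at $\lambda=\lambda_j$. So
(C) fails.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{Parity at negative orders}

\begin{proposition}
\label{prop:parity}
For every $\alpha<0$ there is a standardized real variable $X$, with a
density, such that $D_{f_\alpha}(P_{2n}\|\gamma)\to0$, while
$D_{f_\alpha}(P_n\|\gamma)=\infty$ for every odd $n$.
\end{proposition}

\begin{proof}
Put $a=-\alpha$ and $\tau=a/(1+a)$. The divergence is finite exactly
when $\int\varphi^{1+a}p_n^{-a}<\infty$. Let $\iota$ enumerate
$0,1,-1,2,-2,\ldots$ as $1,2,3,\ldots$. Let $J$ be integer valued, with
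\[
 \Pp(J=j)\ \propto\ \exp\bigl(-j^2/(2\tau)+(1+1/\tau)|j|\bigr).
\]
Let $\epsilon$ be a random sign and let $W$ be uniform on $[-1,1]$,
all independent. The variable
\[
 \xi=J+\epsilon\,\iota(J)!+W
\]
is centered with finite variance, and $\E e^{t\xi}=\infty$ for all
$t\ne0$. Let $X$ equal $\xi$ with a small positive probability.
Otherwise let it be uniform on a symmetric interval, chosen so that
$\E X^2=1$.

Given $y$, pick $j$ with $|y-2j|\le1$. Consider the event that $X_1$
and $X_2$ are copies of $\xi$ with $J=j$ and opposite signs. It shows
that the density of $X_1+X_2$ at $y$ is at least a constant times
$e^{-y^2/(4\tau)+|y|}$. Hence
$\varphi^{1+a}p_2^{-a}\le Ce^{-a|x|}$. Theorem~\ref{thm:main}, applied
to $S_2$, gives convergence along the even integers.

Now fix an odd $n$, let $r\to\infty$, and put $y_r=r!\sqrt r$. Call a
summand large if it is a copy of $\xi$ with $\iota(J)>r$. The other
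summands are $o(y_r)$. The factorial terms of the large summands add
up to a multiple of $(r+1)!$. Suppose that
$|X_1+\cdots+X_n-y_r|\le1$.

If this multiple is nonzero, then the values $J_i$ of the large
summands have a sum of absolute value at least $(r+1)!/2$. If it is
zero and $r\ge n$, then every factorial has net coefficient zero.
Indeed, the coefficient of the smallest surviving factorial $s!$ would
be divisible by $s+1>n$. The number of large summands is then even,
hence at most $n-1$, and their $J_i$ add up to $(1+o(1))y_r$.

In both cases $\sum J_i^2\ge y_r^2/(n-\frac12)$ for large $r$. Since
$\E e^{sJ^2}<\infty$ for $s<1/(2\tau)$, it follows that
\[
 \Pp(|X_1+\cdots+X_n-y_r|\le1)
 \le\exp\left(-\frac{y_r^2}{2\tau(n-\frac14)}\right)
\]
for large $r$. Jensen's inequality on the interval
$\{x:|\sqrt n\,x-y_r|\le1\}$ now gives
\[
 \int\varphi^{1+a}p_n^{-a}
 \ge\exp\left[\frac{(1+a)y_r^2}2
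 \left(\frac1{n-\frac14}-\frac1n-o(1)\right)\right].
\]
The right side tends to infinity with $r$.
\end{proof}

\subsection{Failure without product stability}

\begin{proposition}
\label{prop:unstable}
There are a generator with $\log g_\pm(u)=o(u)$ and a standardized real
variable $X$ satisfying \eqref{eq:lindeberg} such that
$D_f(P_1\|\gamma)<\infty$ and $D_f(P_n\|\gamma)=\infty$ for all
$n\ge2$.
\end{proposition}

\begin{proof}
Put $x_1=8$, $c_j=x_j^{3j}$, $x_{j+1}=2^jc_j$, $u_j=\frac34x_j^2$, and
\[
 f(t)=\sum_{j\ge1}c_j(t-e^{u_j})_+.
\]
Then $g_-=1$ and $g_+(u)\le1+\sum_jc_j\one_{\{u>u_j\}}=e^{o(u)}$. Let
$\xi$ take each of the values $\pm x_j$ with probability $x_j^{-3}$,
and be zero otherwise. Put $X=\xi+\sigma Z$, with $Z$ independent of
$\xi$ and $\sigma^2=1-\E\xi^2$. Considering $|\xi|\le x_j$ and
$|\xi|\ge x_{j+1}$ separately gives
\[
 \sum_jc_j\,\E[X^2;|X|>1.1x_j]
 \le C\sum_jc_j\bigl(e^{-x_j^2/400}+x_{j+1}^{-1}\bigr)<\infty.
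\]
This implies \eqref{eq:lindeberg}, by dominated convergence. It also
implies $\E g_+(U_1)<\infty$, because $U_1\le C+X^2/2$.

For $n\ge2$, take $A=[\sqrt n\,x_j,\infty)$. Then
\[
 D_f(P_n\|\gamma)\ge c_j\bigl(P_n(A)-e^{u_j}\gamma(A)\bigr)
 \ge c_j\bigl(\tfrac12x_j^{-3n}-e^{-x_j^2/4}\bigr),
\]
which is unbounded in $j$.
\end{proof}

\section{Large likelihood ratios}
\label{sec:large}

We now prove Proposition~\ref{prop:large}. Write $g=g_+$ and $a=a_+$.
If $g$ is bounded, the assertion follows from
Lemma~\ref{lem:semigroup}. Assume therefore that $f^\infty=\infty$, so
that $P_n\ll\gamma$ for $n\in\Nf$.

\subsection{Blocks}
\label{sec:blocks}

By (A), there is an $m$ with $m,m+1\in\Nf$. For $n\ge m^2$, divide the
summands into $k$ blocks of lengths $n_j\in\{m,m+1\}$. Then
\begin{equation}
 S_n=\sum_{j=1}^kw_jY_j,\qquad
 w_j=\sqrt{n_j/n},\qquad
 \frac1{2k}\le w_j^2\le\frac2k,
 \label{eq:blocks}
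\end{equation}
where the $Y_j\sim P_{n_j}$ are independent. Let $Z_1,\ldots,Z_k$ be
independent standard Gaussian vectors, realize $Z$ as $\sum_jw_jZ_j$,
and put
\[
 \Lambda=\prod_{j=1}^kL_{n_j}(Z_j).
\]

Let $0<\eta\le1/2$ and $R\ge1$. Call block $j$ \emph{good} if
$|Y_j|\le R$ and $L_{n_j}(Y_j)\le R$, and \emph{bad} otherwise. Let
$\Bad$ be the event that at least $\eta k$ blocks are bad. Write
$L_n=L'+L''$, where $L'$ and $L''$ are the densities with respect to
$\gamma$ of $\Pp(S_n\in\cdot\,,\Bad^c)$ and
$\Pp(S_n\in\cdot\,,\Bad)$.

\begin{lemma}[Many bad blocks]
\label{lem:many-bad}
For every $\eta$ there is an $R$ such that each block is good with
probability at least $1/2$ and $\int F_+(2L'')\dd\gamma\to0$.
\end{lemma}

\begin{proof}
Put $\ell_j=\log^+L_{n_j}(Y_j)$ and
\[
 M=\max_j\E g(\ell_j),\qquad
 \varepsilon_R=\max_j\E[g(\ell_j);\,j\text{ is bad}].
\]
Only two laws occur among the blocks. Hence $M$ is bounded and
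$\varepsilon_R\to0$ as $R\to\infty$, uniformly in $n$.

We have $L''(Z)=\E[\Lambda\one_{\Bad}\mid Z]$, where $\Bad$ is
evaluated at $(Z_j)$. Use conditional Jensen, the bound
$F_+(t)\le tg(\log^+t)$, and \eqref{eq:submult}. If
$\varepsilon_R\le1$, summing over the possible sets of bad blocks gives
\[
 \int F_+(2L'')\dd\gamma
 \le2\,\E\Bigl[g\Bigl(\log2+\sum_j\ell_j\Bigr);\Bad\Bigr]
 \le2g(\log2)\,(2C_fM)^k\varepsilon_R^{\eta k}.
\]
Choose $R$ with $2C_fM\varepsilon_R^\eta\le1/2$. This also gives
$\Pp(j\text{ is bad})\le\varepsilon_R\le1/2$.
\end{proof}

The number $\eta$ will be chosen below, and $R$ is then fixed by this
lemma. For every $T$, the integral of $F_+(L_n)$ over $\{L_n\le2T\}$
tends to zero by bounded convergence. Moreover,
\[
 F_+(L_n)\one_{\{L_n>2T\}}\le F_+(2L')\one_{\{L'>T\}}+F_+(2L'').
\]
It therefore suffices to prove, for a suitable $\eta$, that
\begin{equation}
 \lim_{T\to\infty}\limsup_{n\to\infty}
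 \int_{\{L'>T\}}F_+(2L')\dd\gamma=0.
 \label{eq:large-goal}
\end{equation}

\subsection{An upper bound for the density}

We use the following inequality of Bobkov and Chistyakov
\cite{BobkovChistyakov2014}. If independent random vectors $\xi_j$ in
$\R^d$ have densities bounded by $M_0$, then $\sum_jv_j\xi_j$ has a
density bounded by $e^{d/2}M_0(\sum_jv_j^2)^{-d/2}$.

\begin{lemma}
\label{lem:density-upper}
For every $K\ge0$ there is a constant $C$, depending only on $K,R,m$
and $d$, such that, whenever $|t|\le K$ and $\psi(t)<\infty$,
\begin{equation}
 L'(x)\varphi(x)\le C\exp\bigl(n\psi(t)-\sqrt n\,\langle t,x\rangle\bigr).
 \label{eq:density-upper}
\end{equation}
\end{lemma}

\begin{proof}
Tilt the underlying probability by
$\exp(\sqrt n\langle t,S_n\rangle-n\psi(t))$. The blocks remain
independent. Conditionally on being good, each has a density bounded
by $2Re^{2KR\sqrt{m+1}}$. Condition on the set of bad blocks and on
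their values. On $\Bad^c$ at least $k/2$ blocks are good, so their
squared weights add up to at least $1/4$. By the quoted inequality,
the tilted law of $S_n$ on $\Bad^c$ has a density bounded by a
constant. Undoing the tilt gives \eqref{eq:density-upper}.
\end{proof}

Taking $t=0$ gives $L'(x)\le Ce^{|x|^2/2}$. Hence there are numbers
$y_T\to\infty$ such that, for every Borel set $A$,
\begin{equation}
 \int_{A\cap\{L'>T\}}F_+(2L')\dd\gamma
 \le C\,\E\bigl[g(|S_n|^2);\,S_n\in A,\ |S_n|>y_T,\ \Bad^c\bigr].
 \label{eq:to-moments}
\end{equation}

\subsection{Positive index}

Suppose that $a>0$, and put $\beta=(1+a)/a$. By \eqref{eq:cumulant},
$\E e^{\langle t,Y_j\rangle}\le e^{\beta|t|^2/2}$. Averaging over a
Gaussian $t$ shows that $\E e^{\theta|Y_j|^2}\le2$ for some
$\theta>0$. Choose $\eta$ so that $8\eta(a+2)\le\theta$, and put
$K=2R$.

On $\Bad^c$, Cauchy--Schwarz applied to the good and bad blocks gives
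\[
 |S_n|\le R\sqrt k+\Bigl(2\eta\sum_j|Y_j|^2\Bigr)^{1/2}.
\]
If also $|S_n|>K\sqrt n$, then $|S_n|^2\le8\eta\sum_j|Y_j|^2$. Since
$g(u)\le Ce^{(a+1)u}$,
\[
 \E\bigl[g(|S_n|^2);|S_n|>K\sqrt n,\ \Bad^c\bigr]
 \le Ce^{-K^2n}\prod_j\E e^{\theta|Y_j|^2}
 \le Ce^{-4n}2^k\longrightarrow0.
\]
By \eqref{eq:to-moments}, the region $|x|>K\sqrt n$ does not contribute
to \eqref{eq:large-goal}.

The function $\psi$ is continuous and is asymptotic to $|t|^2/2$ at
zero. Since $\beta>1$, compactness gives a $\delta>0$ with
$\psi(t)\le(\beta-\delta)|t|^2/2$ for $|t|\le K$. By continuity in
$t$, the exceptional null set in \eqref{eq:density-upper} may be taken
independent of $t$. The choice $t=x/(\beta\sqrt n)$ then yields
\[
 L'(x)\varphi(x)\le Ce^{-\kappa|x|^2/2}\quad(|x|\le K\sqrt n),
 \qquad \kappa=\frac{\beta+\delta}{\beta^2}>\frac a{1+a}.
\]
Pick $b>a$ with $b/(1+b)<\kappa$. The integrals
$\int_{|x|\le K\sqrt n}(L')^{1+b}\dd\gamma$ are bounded in $n$, and
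$F_+(2s)=o(s^{1+b})$ as $s\to\infty$. This proves
\eqref{eq:large-goal}.

\subsection{Index zero}

Suppose that $a=0$, and define
\[
 \varepsilon(\lambda)=\max_{l\in\{m,m+1\}}
 \lambda\,\E\bigl[g(|S_l|^2/\lambda);|S_l|^2>\lambda\bigr].
\]
Since $|S_l|^2\le l\max_{i\le l}|X_i|^2$, condition (C) implies
$\varepsilon(\lambda)\to0$. Choose $\eta$ so that
\begin{equation}
 8eC_f\,\varepsilon(\lambda)\le\tfrac12
 \qquad\text{for all }\lambda\ge1/(8\eta).
 \label{eq:eta-choice}
\end{equation}

Let $\rho_1\ge\cdots\ge\rho_k$ be the norms $|Y_j|$ in decreasing
order. Let $J$ be the largest $j\le\eta k$ with $\rho_j^2>k/j$, and
put $J=0$ if there is none. Set
\[
 H=k^{-1/2}\sum_{j\le J}\rho_j,
 \qquad
 W=\bigl(|S_n|-\sqrt2\,H\bigr)_+\one_{\Bad^c}.
\]
On $\Bad^c$ we have $|S_n|\le2\max\{\sqrt2H,W\}$. Thus, for $y>0$,
\begin{equation}
 \E\bigl[g(|S_n|^2);|S_n|>y,\ \Bad^c\bigr]
 \le\E[g(8H^2);J\ge1]+\E[g(4W^2);2W>y].
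 \label{eq:head-rest}
\end{equation}

\begin{lemma}[The largest blocks]
\label{lem:head}
As $n\to\infty$, $\E[g(8H^2);J\ge1]\to0$.
\end{lemma}

\begin{proof}
Let $1\le j\le\eta k$ and $\lambda=k/(8j)$. On $\{J=j\}$, the $j$
largest blocks all satisfy $|Y_i|^2>\lambda$, and
$8H^2\le\sum_{i\le j}\rho_i^2/\lambda$ by Cauchy--Schwarz. Sum over the
possible sets of $j$ blocks. Independence and \eqref{eq:submult} give
\[
 \E[g(8H^2);J=j]
 \le\binom kj\left(\frac{C_f\,\varepsilon(\lambda)}\lambda\right)^j
 \le\left[8eC_f\,\varepsilon\!\left(\frac k{8j}\right)\right]^j.
\]
The right side is at most $2^{-j}$ by \eqref{eq:eta-choice}, and tends
to zero for each fixed $j$. Summation over $j$ proves the lemma.
\end{proof}

\begin{lemma}[The remainder]
\label{lem:rest}
There is a constant $C_d$ such that, for all $r\ge1$ and all
$n\ge m^2$,
\[
 \Pp(W>C_dR\sqrt r)\le(2d+1)e^{-r}.
\]
\end{lemma}

\begin{proof}
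On $\Bad^c$,
\begin{equation}
 \rho_j\le R\sqrt{k/j}\qquad\text{for every }j>J.
 \label{eq:order}
\end{equation}
For $j\le\eta k$ this follows from the definition of $J$. For
$j>\eta k$ it holds because fewer than $\eta k$ blocks have norm
exceeding $R$. Put
\[
 \Sigma_r=\sum_jw_jY_j\one_{\{|Y_j|^2\le k/r\}},
 \qquad
 N_r=\#\{j:|Y_j|^2>k/r\}.
\]
The $Y_j$ are centered and $\E|Y_j|^2=d$, so
$|\E\Sigma_r|\le d\sqrt r$ and $\E N_r\le dr$.

Each coordinate of $\Sigma_r$ has variance at most $1$ and is a sum of
independent terms bounded by $\sqrt{2/r}$. By Bernstein's inequality,
it differs from its mean by more than $3\sqrt r$ with probability at
most $2e^{-r}$. Also $\E e^{N_r}\le e^{2dr}$, so
$\Pp(N_r>(2d+1)r)\le e^{-r}$.

The blocks omitted from $\Sigma_r$ are the $N_r$ largest ones. By
\eqref{eq:blocks} and \eqref{eq:order}, on $\Bad^c$,
\[
 |S_n|\le|\Sigma_r|+\sqrt{2/k}\sum_{j\le N_r}\rho_j
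 \le|\Sigma_r|+\sqrt2\,H+2\sqrt2\,R\sqrt{N_r}.
\]
Together with the preceding bounds, this proves the lemma.
\end{proof}

Since $\log g(u)=o(u)$, Lemma~\ref{lem:rest} shows that the last term
of \eqref{eq:head-rest} tends to zero as $y\to\infty$, uniformly in
$n$. Lemma~\ref{lem:head} and \eqref{eq:to-moments} now give
\eqref{eq:large-goal}. The proof of Proposition~\ref{prop:large} is
complete. \qed

\section{Small likelihood ratios}
\label{sec:small}

In this section $g=g_-$ and $a=a_-$. As before, we may assume that $g$
is unbounded, that is, $f(0)=\infty$. We keep the notation
$m,k,w_j,Z_j,\Lambda$ of Section~\ref{sec:blocks}.

Finiteness of the divergence forces $p_m>0$ almost everywhere. Hence,
for each $\rho$, the probabilities $\Pp(\langle S_m,e\rangle>\rho)$ are
bounded away from zero over unit vectors $e$. It follows that
$\psi(t)/|t|\to\infty$ as $|t|\to\infty$. The convex function
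\[
 I(y)=\sup_t\,[\langle t,y\rangle-\psi(t)]
\]
is therefore finite and continuous on $\R^d$. The supremum is
attained, because $\psi$ is lower semicontinuous.

\subsection{The extreme range}

\begin{lemma}
\label{lem:far}
There is a $K$ such that $\E[F_-(L_n(Z));|Z|>K\sqrt n]\to0$.
\end{lemma}

\begin{proof}
The vectors $Z_j-w_jZ$ are jointly independent of $Z$, and
$\E\sum_j|Z_j-w_jZ|^2=d(k-1)$. So the event
\[
 G=\Bigl\{\sum_j|Z_j-w_jZ|^2\le2dk\Bigr\}
\]
is independent of $Z$ and has probability at least $1/2$. Discarding
the singular parts of the blocks, we obtain
\[
 L_n(Z)\ge\E[\Lambda\mid Z]
 \ge\frac{\E[(\Lambda/2)\one_G\mid Z]}{\Pp(G)}.
\]
Since $F_-$ is convex and nonincreasing,
\[
 F_-(L_n(Z))\le2\,\E[F_-(\Lambda/2)\one_G\mid Z].
\]
Put $\ell_j=\log^+(1/L_{n_j}(Z_j))$. By \eqref{eq:submult},
$F_-(\Lambda/2)\le g(\log2)\,C_f^k\prod_jg(\ell_j)$.

On $G$, at least half of the indices satisfy
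$|Z_j-w_jZ|\le2\sqrt d$. If also $|Z|>K\sqrt n$, these indices satisfy
$|Z_j|>K-2\sqrt d$, because $w_j\sqrt n\ge1$. Put
\[
 M=\max_j\E g(\ell_j),\qquad
 \varepsilon_K=\max_j\E[g(\ell_j);|Z_j|>K-2\sqrt d].
\]
Again $M$ is bounded and $\varepsilon_K\to0$ as $K\to\infty$, uniformly
in $n$. If $\varepsilon_K\le1$, summing over sets of indices gives
\[
 \E[F_-(L_n(Z));|Z|>K\sqrt n]
 \le2g(\log2)\,(2C_fM)^k\varepsilon_K^{k/2}.
\]
This tends to zero once $K$ is large enough.
\end{proof}

\subsection{Lower bounds for the density}

\begin{lemma}[Moderate deviations]
\label{lem:moderate}
For every $\kappa_0>1$ there are $c,\delta>0$ such that, for all large
$n$,
\[
 p_n(x)\ge c\,e^{-\kappa_0|x|^2/2},\qquad|x|\le\delta\sqrt n.
\]
\end{lemma}

\begin{proof}
Let $B$ be the unit ball, and choose $M\ge1$ with
\begin{equation}
 \frac{2}{M^2}\log\frac2{\gamma(B)}\le\frac{\kappa_0-1}2.
 \label{eq:M-choice}
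\end{equation}
We first claim that, for some integer $N_0$,
\begin{equation}
 p_N(x)\ge\varphi(x)/2,\qquad|x|\le2M+1,\quad N\ge N_0.
 \label{eq:compact}
\end{equation}
Split $N$ into two nearly equal parts $N'$ and $N''$. Then $p_N$
dominates the convolution of the appropriate dilates of
$\min\{p_{N'},\varphi\}$ and $\min\{p_{N''},\varphi\}$. These functions
are bounded by $\varphi$ and converge to it in $L^1$, by
Lemma~\ref{lem:semigroup}. So the convolution converges to $\varphi$
uniformly, which proves \eqref{eq:compact}.

Put $\delta=M/\sqrt{2N_0}$. The range $|x|\le M$ is covered by
\eqref{eq:compact}. For $M<|x|\le\delta\sqrt n$, let
$r=\lceil|x|^2/M^2\rceil$, so that
\[
 2\le r\le2|x|^2/M^2\le n/N_0.
\]
Split the summands into $r$ groups of nearly equal sizes $N_i\ge N_0$,
and put $v_i=\sqrt{N_i/n}$. Then $|v_ix|\le\sqrt2M$. By
\eqref{eq:compact}, $p_n$ dominates the convolution of the $r$ dilates
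of $\frac12\varphi\one_{(2M+1)B}$. This is a continuous function that
depends only on $n$ and $r$, and we bound it from below at $x$.

Restrict the $i$th factor to $v_ix+B$, and use
\[
 \varphi(v_ix+z_i)=\varphi(z_i)
 \exp\bigl(-v_i\langle x,z_i\rangle-v_i^2|x|^2/2\bigr).
\]
The linear terms cancel on the set $\sum_iv_iz_i=0$. Therefore
\[
 p_n(x)\ge\bigl(\gamma(B)/2\bigr)^re^{-|x|^2/2}\,q(0),
\]
where $q$ is the density of $\sum_iv_i\zeta_i$, and the $\zeta_i$ are
independent with law $\gamma(\cdot\mid B)$. This density is even and
log-concave, so it is largest at zero. Its second moment is at most
$1$, so $q(0)$ is bounded below by a constant depending only on $d$.
Now apply \eqref{eq:M-choice}.
\end{proof}

For the next range we need the lower bound in Cram\'er's theorem,
which requires no exponential moments
\cite[Corollary~6.1.6]{DemboZeitouni1998}: for every open set $O$ and
every $y\in O$,
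\[
 \liminf_{N\to\infty}\frac1N\log
 \Pp\Bigl(\frac{X_1+\cdots+X_N}N\in O\Bigr)\ge-I(y).
\]

\begin{lemma}[Large deviations]
\label{lem:large-dev}
For all $K,\varepsilon>0$ and all large $n$,
\[
 p_n(\sqrt n\,y)\ge e^{-n(I(y)+\varepsilon)},\qquad|y|\le K.
\]
\end{lemma}

\begin{proof}
Take $c$ and $\delta\le1$ from Lemma~\ref{lem:moderate} with
$\kappa_0=2$. Let $0<\theta<1/2$ and $N=\lceil\theta n\rceil$. On the
ball of radius $\delta\theta n$, the law of a sum of $N$ summands
dominates $cN^{-d/2}e^{-N}$ times Lebesgue measure. Hence
\[
 p_n(\sqrt n\,y)\ge c\,e^{-N}\,
 \Pp\bigl(|X_1+\cdots+X_{n-N}-ny|\le\delta\theta n\bigr).
\]
Fix a finite $\delta\theta/4$-net of the ball $\{|y|\le K\}$, and let
$y'$ be a net point nearest to $y$. For large $n$, the last event
occurs whenever the average of $X_1,\ldots,X_{n-N}$ is within
$\delta\theta/4$ of $y'/(1-\theta)$. Cram\'er's bound at the finitely
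many net points gives, for large $n$,
\[
 p_n(\sqrt n\,y)\ge
 \exp\bigl[-n\bigl(I(y'/(1-\theta))+2\theta\bigr)\bigr].
\]
Since $I$ is uniformly continuous on bounded sets, a small enough
$\the�a$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Take $K$ from Lemma~\ref{lem:far}. Choose $\kappa_0>1$ with
$a(\kappa_0-1)<1$, and take $\delta<K$ from
Lemma~\ref{lem:moderate}.

If $a>0$, the supremum defining $I$ is attained and the lower bound in
\eqref{eq:cumulant} is strict. Hence $I(y)<(1+1/a)|y|^2/2$ for
$y\ne0$. By compactness, whether or not $a=0$, there is a
$\kappa\ge\kappa_0$ such that
\[
 a(\kappa-1)<1,\qquad
 \min_{\delta\le|y|\le K}\bigl[\kappa|y|^2/2-I(y)\bigr]>0.
\]
Lemmas~\ref{lem:moderate} and~\ref{lem:large-dev} give
$p_n(x)\ge ce^{-\kappa|x|^2/2}$ for $|x|\le K\sqrt n$ and large $n$.
Thus
\[
 g(V_n)\one_{\{|Z|\le K\sqrt n\}}
 \le g\bigl(C+(\kappa-1)|Z|^2/2\bigr).
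\]
The right side is integrable by \eqref{eq:indices}. Since $V_n\to0$ in
probability, dominated convergence gives
$\E[g(V_n)-1;|Z|\le K\sqrt n]\to0$. The complementary event is covered
by Lemma~\ref{lem:far}, because $g(V_n)-1=F_-(L_n(Z))$.
\end{proof}

\appendix

\section{Finiteness at a single index}
\label{app:one}

In two situations, one element of $\Nf$ produces another that is
coprime to it.

\begin{lemma}
\label{lem:one-doubling}
If $g_+$ and $g_-$ are doubling and $m\in\Nf$, then $2m+1\in\Nf$.
\end{lemma}

\begin{proof}
Put $n=2m+1$ and $w=\sqrt{m/n}>1/2$. The law $P_n$ is not singular, so
we need only bound the two expectations in \eqref{eq:split}. In each
case we may assume that the function $g_\pm$ is unbounded. Doubling
gives $g_\pm(u+v)\le C(g_\pm(u)+g_\pm(v))$.

Write $S_n=wS_m+\xi$, with $\xi$ independent of $S_m$. Let $q$ be the
density of $wZ+\xi$, where $Z$ is independent of $\xi$; it is positive
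and bounded. Data processing for $F_+$ gives
\[
 \E g_+\bigl(\log^+(p_n/q)(S_n)\bigr)\le\E g_+(U_m)<\infty.
\]
Lemma~\ref{lem:moment} and doubling give $\E g_+(|S_n|^2)<\infty$.
Since $U_n\le\log^+(p_n/q)(S_n)+C+|S_n|^2/2$, we conclude that
$\E g_+(U_n)<\infty$.

Let $\mu$ be the law of $X$, and let $X'$ have law $\mu$ conditioned on
a ball of positive mass. Let $W$ be uniform on the unit ball, with
$X',W,Z$ independent, and set
\[
 Y_\pm=\frac{Z-X'/\sqrt n}{2w}\pm W.
\]
The map $(y_+,y_-,x)\mapsto w(y_++y_-)+x/\sqrt n$ sends
$P_m\otimes P_m\otimes\mu$ to $P_n$ and sends $(Y_+,Y_-,X')$ to $Z$.
The law of this triple has a bounded density with respect to
$\mathrm dy_+\,\mathrm dy_-\,\mu(\mathrm dx)$. Data processing for
$F_-$ therefore gives
\[
 \E g_-(V_n)\le
 \E g_-\Bigl(C+\sum_\pm\bigl[\log^+(1/L_m(Y_\pm))+|Y_\pm|^2/2\bigr]\Bigr).
\]
Each $Y_\pm$ is a Gaussian vector of variance $1/(4w^2)<1$ per
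coordinate plus an independent bounded vector. Its density is thus at
most $C\varphi$, and the right side is finite.
\end{proof}

\begin{lemma}
\label{lem:one-power}
Let $f=f_\alpha$ with $\alpha>1$, and put $\beta=\alpha/(\alpha-1)$. If
$\psi(t)\le\beta|t|^2/2$ for all $t$ and $m\in\Nf$, then $m+1\in\Nf$.
\end{lemma}

\begin{proof}
For $l\ge m$, let $q_l$ be the density of $X_1+\cdots+X_l$, and put
$h_l(z)=q_l(z)e^{|z|^2/(2\beta l)}$. Then $l\in\Nf$ exactly when
$h_l\in L^\alpha(\R^d)$. Let
$\nu(\mathrm dx)=e^{|x|^2/(2\beta)}\Pp(X\in\mathrm dx)$. For every $y$,
\[
 \int e^{-|x-y|^2/(2\beta)}\,\nu(\mathrm dx)
 =e^{\psi(y/\beta)-|y|^2/(2\beta)}\le1,
\]
so unit balls have uniformly bounded $\nu$-mass. Completing the square
gives
\[
 h_{m+1}(z)=\int h_m(z-x)\,\omega(z-x,x)\,\nu(\mathrm dx),
 \qquad
 \omega(s,x)=\exp\left(-\frac{|s-mx|^2}{2\beta m(m+1)}\right).
\]
The integrals $\int\omega(z-x,x)\,\nu(\mathrm dx)$ and
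$\int\omega(s,x)\,\nu(\mathrm dx)$ are bounded in $z$ and $s$.
H\"older's inequality and Fubini's theorem now yield
$\|h_{m+1}\|_\alpha\le C\|h_m\|_\alpha$.
\end{proof}

\end{document}
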